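# Density estimation for Hellinger via least squares: short proofs for Gaussian and log-concave mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the problem of estimating a univariate density in Hellinger distance from $n$ samples. Compton and Li (2026) gave near-linear time algorithms with near-optimal error for mixtures of Gaussians and mixtures of log-concave densities. Their proof combines a minimum-distance estimator, reverse data processing inequalities, greedy merging, and a cutting-plane method.

We give a short, self-contained proof that uses none of these tools. We observe that on bins of comparable probability, Hellinger estimation reduces to ordinary least squares. The resulting algorithm runs in $O(n\log n)$ time and improves the Gaussian error bound. Separately, we shorten the proof of their general theorem on minimum-distance estimators.

## 1 Introduction

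In density estimation we see $n$ independent samples from an unknown distribution $f$ and must return a density $\hat f_n$ near $f$. We would like nearly the best possible error, in time nearly linear in $n$. Two choices fix the problem.

**Which densities do we compete with?** Our main examples are $\mathcal G_k$, the mixtures of $k$ univariate Gaussians with arbitrary means and variances, and $\mathcal{LC}_k\supset\mathcal G_k$, the mixtures of $k$ univariate log-concave densities. We do not assume that $f$ lies in either class.

**How is error measured?** We use the following distance, which is more sensitive than total variation to regions of small mass.

**Definition 1 (Squared Hellinger distance).** For densities $p$ and $q$, let $\mathrm H^2(p,q)=\frac12\int(\sqrt p-\sqrt q)^2$.

### 1.1 Our Results

We prove the two main theorems of Compton and Li (2026, Section 1.1) in a stronger form.

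**Theorem 2.** *There is an $O(n\log n)$-time algorithm that takes $n$ samples from $f$ and returns a density $\hat f_n$ such that, with probability at least $1-\delta$, for every $k\ge1$,*
$$\mathrm H^2(f,\hat f_n)\lesssim\inf_{g\in\mathcal G_k}\mathrm H^2(f,g)+\frac{k\,(\log^2 n+\log(2/\delta))}{n}.$$

Their version takes time $O(n\log^5n)$. Its first term has an extra factor $\log(n)\log(2k/\mathrm H^2(f,g))$, and its second term is $k\log^2(n)(\log n+\log(2/\delta))/n$.

**Theorem 3.** *There is an $O(n\log n)$-time algorithm that takes $n$ samples from $f$ and returns a density $\hat f_n$ such that, with probability at least $1-\delta$, for every $k\ge1$,*
$$\mathrm H^2(f,\hat f_n)\lesssim\inf_{g\in\mathcal{LC}_k}\mathrm H^2(f,g)+\left(\frac{k\,(\log n+\log(2/\delta))}{n}\right)^{4/5}.$$

Their version has the same error and takes time $O(n\log^3n)$. Our algorithms do not need to know $k$. Like theirs, our estimates are improper; ours are histograms.

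Compton and Li also prove a statistical guarantee for every family whose *ratio class* has finite VC dimension. We reprove it, for the same estimator, as Theorem 4.

### 1.2 Our Techniques

The original proof has a statistical half and an algorithmic half. The first bounds Hellinger error by a discrepancy over intervals. It uses two reverse data processing inequalities, a relative VC bound, and a reduction from many intervals to one. The second minimizes this discrepancy by adapting the greedy merging and cutting-plane algorithms of Acharya et al. (2017), which requires a new separation oracle.

We replace both halves by one least-squares fit. The only nonelementary input to Theorems 2 and 3 is the Chernoff bound.

**Equal-count bins make the problem Euclidean.** Half of the sample cuts the line into bins, each of probability about $\mu$. The other half estimates the bin probabilities. At this scale, squared Hellinger distance behaves like squared Euclidean distance divided by $\mu$. We can therefore fit polynomials by orthogonal projection and choose the pieces by pruning a binary tree.

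**Heavy bins pay for themselves.** This comparison fails on a bin where the approximating polynomial has mass far above $\mu$. But each such bin already contributes at least $\mu$ to the approximation error. That covers the cost of making the bin a piece of its own.

**A histogram is accurate enough.** We output only the fitted bin masses, clipped at zero. So we never have to constrain a polynomial to be non-negative, or control it inside a bin.

**Overview of the paper.** Section 2 treats minimum-distance estimators. Section 3, which does not depend on it, proves Theorems 2 and 3. The appendices contain a discussion and two supplementary results.

### 1.3 Related work

*Density estimation via polynomial approximation.* Chan et al. (2014) and Acharya et al. (2017) developed this approach for total variation, and Compton and Li (2026) extended it to Hellinger distance. The latter also suggest, without pursuing it, that wavelet-type methods might handle log-concave mixtures. Our Gaussian approximation is the Taylor expansion used by Chan et al. Lemma 10 is a Hellinger form of a result of Diakonikolas, Kane and Stewart (2016). Compton and Li obtain it by modifying that proof; we prove it directly.

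*Equal-count bins.* These go back to Tukey (1947). The algorithm closest to ours is SURF (Hao et al., 2020), which combines them with a binary tree of polynomial fits. SURF uses interpolation and a different merging rule, and its guarantees are in $\ell_1$. Using part of a sample to flatten a distribution before applying an $\ell_2$ method is familiar from distribution testing (Diakonikolas and Kane, 2016).

*Penalized fits on trees.* Our fitting step is dyadic CART (Donoho, 1997), with polynomial pieces as in Akakpo (2012) and Chatterjee and Goswami (2021). Its analysis is the standard model selection argument (Birgé and Massart, 1997), with a Gaussian averaging step from Hsu, Kakade and Zhang (2012). Willett and Nowak (2007) study the Hellinger risk of a penalized likelihood counterpart. Our contribution is the reduction from misspecified Hellinger estimation to this classical regression problem.

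*General statistical guarantees.* Section 2 follows the plan of Compton and Li, which extends that of Yatracos (1985). Lemma 6 is the reverse data processing inequality of Bhatt et al. (2021) and Pensia, Jog and Loh (2022). Our proof condenses the latter authors' reverse Markov argument into one integral. Comparable statistical guarantees also follow from $\rho$-estimation (Baraud, Birgé and Sart, 2017).

### 1.4 Preliminaries

As in Compton and Li, $f$ has no atoms, $n\ge2$, $\log$ has base 2, and $\lesssim$ hides an absolute constant. Running time counts arithmetic operations and comparisons on reals. We write $q(A)$ for the mass that $q$ gives to $A$, and set $L=\log n+\log(2/\delta)$. A function is *$t$-piece degree-$d$* if $\mathbb R$ splits into at most $t$ intervals on each of which it is a polynomial of degree at most $d$.

For non-negative integrable functions, let $h(p,q)=\|\sqrt p-\sqrt q\|_2$. This is a metric, and $h^2=2\mathrm H^2$. (If $f$ has a singular part, compute $h$ using any dominating measure.) For disjoint sets $A_j$, the reverse triangle inequality gives
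$$\sum_j\Big(\sqrt{p(A_j)}-\sqrt{q(A_j)}\Big)^2\le h^2(p,q),\qquad h^2\Big(\sum_ip_i,\sum_iq_i\Big)\le\sum_ih^2(p_i,q_i).\tag{1}$$
For numbers $a,b\ge0$,
$$(\sqrt a-\sqrt b)^2\le|a-b|,\qquad a\,(\sqrt a-\sqrt b)^2\le(a-b)^2.\tag{2}$$
For a binomial variable $Z$, the Chernoff bounds state that
$$\Pr[Z\le\tfrac12\mathbb EZ]\le e^{-\mathbb EZ/8},\qquad\Pr[Z\ge2\mathbb EZ]\le e^{-\mathbb EZ/3}.\tag{3}$$

## 2 Minimum-distance estimates via one integral

Let $\mathcal F$ be a family of densities on any space. Its *ratio class* $\mathcal H$ consists of the sets $\{p/q\ge\tau\}$ with $p,q\in\mathcal F$ and $\tau\in\mathbb R$. Put
$$\rho(p,q)=\sup_{A\in\mathcal H}\Big|\sqrt{p(A)}-\sqrt{q(A)}\Big|.$$
This is a pseudometric, and $\rho\le h$ by (1). The estimator of Compton and Li minimizes $\rho(\cdot,f_n)$ over $\mathcal F$, where $f_n$ is the empirical distribution. We allow an additive error $n^{-1/2}$ in the minimization.

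**Theorem 4 (Compton and Li, 2026, Section 2).** *If $\mathcal H$ has VC dimension $D\ge1$, then with probability at least $1-\delta$ this estimator satisfies*
$$\mathrm H^2(f,\hat f_n)\lesssim\inf_{g\in\mathcal F}\mathrm H^2(f,g)\log\frac2{\mathrm H^2(f,g)}+\frac{(D\log n+\log(2/\delta))\log n}{n}.$$

We use the classical relative VC inequality and one lemma.

**Fact 5 (Boucheron, Bousquet and Lugosi, 2005, Theorem 5.1).** *Suppose a class of sets picks out at most $S$ subsets of any $2n$ points. Let $\varepsilon^2=4\ln(8S/\delta)/n$. With probability at least $1-\delta$, every $A$ in the class satisfies $|f(A)-f_n(A)|\le\varepsilon\sqrt{\max\{f(A),f_n(A)\}}$.*

Define $\Phi(x)=\int_0^1\min\{1,x/s\}\,ds$. This function is non-decreasing and subadditive, and it equals $x\ln(e/x)$ on $[0,1]$.

**Lemma 6.** *For $p,q\in\mathcal F$, we have $h^2(p,q)\le2\Phi(\rho^2(p,q))$.*

*Proof.* For $0<s<1$, let $A_s=\{p/q\ge(1-\sqrt s)^{-2}\}\in\mathcal H$. Then $\sqrt{q(A_s)}\le(1-\sqrt s)\sqrt{p(A_s)}$, so $s\,p(A_s)\le\rho^2(p,q)$. Therefore
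$$\int_{p>q}(\sqrt p-\sqrt q)^2=\int_{p>q}p\,\big(1-\sqrt{q/p}\big)^2=\int_0^1p(A_s)\,ds\le\Phi(\rho^2(p,q)).$$
Exchange $p$ and $q$ and add. ∎

*Proof of Theorem 4.* By Sauer's lemma, Fact 5 applies to $\mathcal H$ with $S=(2n+1)^D$. Dividing its conclusion by $\sqrt{f(A)}+\sqrt{f_n(A)}$ gives $\rho(f,f_n)\le\varepsilon$. For any $g\in\mathcal F$, minimality then gives
$$\rho(g,\hat f_n)\le2\rho(g,f_n)+n^{-1/2}\le2h(f,g)+3\varepsilon.$$
By Lemma 6 and the triangle inequality, $\mathrm H^2(f,\hat f_n)\lesssim\Phi(\mathrm H^2(f,g))+\Phi(\varepsilon^2)$. Finally, $\Phi(\varepsilon^2)\lesssim\varepsilon^2\log n$ because $\varepsilon^2\ge1/n$. ∎

Appendix B treats their variant with no logarithm in the first term.

## 3 Learning densities by least squares on equal-count bins

The algorithm has two integer parameters: a degree $d\ge1$ and a bin size $m\ge6L$. Set
$$N=\lfloor n/2\rfloor,\qquad\mu=2m/N,\qquad B=\lfloor N/m\rfloor-1,\qquad\lambda=192\,d\mu/N.$$
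We assume $\mu\le1$, so that $B\ge1$. Otherwise the error bounds in our applications hold for any output.

1. **Bin.** Sort the first $N$ samples as $X_{(1)}<\dots<X_{(N)}$. The *bins* are $I_j=(X_{(jm)},X_{((j+1)m)}]$ for $1\le j\le B$. Call the two remaining half-lines $I_0$ and $I_{B+1}$.

2. **Count.** For $1\le j\le B$, let $y_j$ be the fraction of the next $N$ samples that fall in $I_j$.

3. **Fit.** Halve $\{1,\dots,B\}$ recursively to obtain a binary tree of depth at most $\log n$. A *tree partition* $\mathcal P$ is a partition of $\{1,\dots,B\}$ into nodes of this tree. Let $V_{\mathcal P}$ be the space of vectors $v\in\mathbb R^B$ that, on each $J\in\mathcal P$, have the form $v_j=\int_{I_j}q_J$ for some polynomial $q_J$ of degree at most $d$. Find $(\hat{\mathcal P},\hat v)$ minimizing
$$\|y-v\|^2+\lambda|\mathcal P|\qquad\text{over tree partitions }\mathcal P\text{ and }v\in V_{\mathcal P}.$$

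4. **Output.** Let $\tilde f$ be the histogram with mass $\max\{\hat v_j,0\}$ on bin $I_j$. Return $\hat f_n=\tilde f/\int\tilde f$, or any density if $\tilde f=0$.

Let $p=(f(I_j))_{j=1}^B$, and let $\bar f$ be the histogram with bin masses $p$. All histograms vanish on $I_0\cup I_{B+1}$.

**Theorem 7.** *The algorithm runs in time $O(n\log n+nd^2\log(n)/m)$. With probability at least $1-\delta$, each of $I_0,\dots,I_{B+1}$ has $f$-mass at most $\mu$, and*
$$h^2(f,\hat f_n)\lesssim h^2(f,\bar f)+\Big(1+\frac{d\log n}m\Big)\big(h^2(f,q)+t\mu\big)$$
*for every $t\ge1$ and every non-negative, integrable, $t$-piece degree-$d$ function $q$.*

### 3.1 Proof of Theorem 7

**Running time.** At a node with $s$ bins, the best single polynomial is found by projecting onto the span of $d+1$ explicit vectors in $\mathbb R^s$. Gram–Schmidt does this in time $O(sd^2)$. The optimal cost of a node is the smaller of two quantities: $\lambda$ plus its squared residual, and the sum of its children's optimal costs. One bottom-up pass therefore solves Step 3 in time $O(Bd^2\log n)$. The other steps take time $O(n\log n)$.

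**Component 1: bounding the noise.** Let $z=y-p$, and let $\Pi_{\mathcal Q}$ be the orthogonal projection onto $V_{\mathcal Q}$.

**Lemma 8.** *With probability at least $1-\delta$, both of the following hold.*

*(a) $f(I_j)\le\mu$ for $0\le j\le B+1$, and $p_j\ge\mu/4$ for $1\le j\le B$.*

*(b) $4\|\Pi_{\mathcal Q}z\|^2\le\lambda|\mathcal Q|+32\mu^2$ for every tree partition $\mathcal Q$.*

*Proof.* The first $N$ samples cut the line into $N+1$ gaps. Each bin consists of $m$ consecutive gaps, and each half-line of at most $m$. The $f$-mass of $m$ consecutive gaps is distributed as the $m$-th smallest of $N$ uniform variables on $[0,1]$. By (3), it exceeds $\mu$ with probability $\Pr[\mathrm{Bin}(N,\mu)<m]\le e^{-m/4}$. It is below $\mu/4$ with probability $\Pr[\mathrm{Bin}(N,\mu/4)\ge m]\le e^{-m/6}$.

Now condition on a first half satisfying (a). This fixes the spaces $V_{\mathcal Q}$. Let $E$ be the event that all $y_j\le2\mu$, on which $\|z\|_\infty\le2\mu$. By (3), $E$ fails with probability at most $Be^{-2m/3}$. We claim that
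$$\mathbb E\big[e^{N\langle v,z\rangle}\mathbf 1_E\big]\le e^{2N\mu\|v\|^2}\qquad\text{for all }v\in\mathbb R^B.\tag{4}$$
Write $v=v'+v''$, where $v'$ keeps the coordinates of absolute value at most 1. On $E$ we have $\langle v'',z\rangle\le2\mu\|v''\|_1\le2\mu\|v''\|^2$. Also, $N\langle v',y\rangle$ is a sum of $N$ independent copies of $W=\sum_jv'_j\mathbf 1\{X\in I_j\}$, where $X\sim f$. Since $|W|\le1$,
$$\mathbb Ee^W\le1+\mathbb EW+\mathbb EW^2\le\exp\big(\langle v',p\rangle+\mu\|v'\|^2\big).$$
Together these prove (4).

In (4), take $v=\gamma/\sqrt{8N\mu}$ with $\gamma$ a standard Gaussian vector in $V_{\mathcal Q}$, and average over $\gamma$. Since $\dim V_{\mathcal Q}\le2d|\mathcal Q|$, we get
$$\mathbb E\Big[\exp\Big(\frac{N\|\Pi_{\mathcal Q}z\|^2}{16\mu}\Big)\mathbf 1_E\Big]\le\mathbb Ee^{\|\gamma\|^2/4}\le2^{d|\mathcal Q|}.$$
Inequality (b) fails exactly when the exponent on the left exceeds $3d|\mathcal Q|+m$. A tree partition with $T$ cells is described by $2T-1$ split-or-stop decisions, so there are at most $4^T$ of them. By Markov's inequality, the probability that $E$ holds and (b) fails is at most
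$$e^{-m}\sum_{T\ge1}4^T(2/e^3)^{dT}\le e^{-m}.$$
The total failure probability is at most $(3B+3)e^{-m/6}\le2ne^{-L}\le\delta$. ∎

From now on we work on the event of Lemma 8.

**Component 2: comparing with any other fit.** Fix a tree partition $\mathcal P$ and $v\in V_{\mathcal P}$. Expanding the squares in Step 3 gives
$$\|\hat v-p\|^2+\lambda|\hat{\mathcal P}|\le\|v-p\|^2+\lambda|\mathcal P|+2\langle z,\hat v-v\rangle.$$
The common refinement $\mathcal Q$ of $\hat{\mathcal P}$ and $\mathcal P$ is a tree partition with at most $|\hat{\mathcal P}|+|\mathcal P|$ cells, and $\hat v-v\in V_{\mathcal Q}$. By (b),
$$\begin{aligned}2\langle z,\hat v-v\rangle&\le4\|\Pi_{\mathcal Q}z\|^2+\tfrac14\|\hat v-v\|^2\\&\le\lambda|\hat{\mathcal P}|+\lambda|\mathcal P|+32\mu^2+\tfrac12\|\hat v-p\|^2+\tfrac12\|v-p\|^2.\end{aligned}$$
Hence
$$\|\hat v-p\|^2\le3\|v-p\|^2+4\lambda|\mathcal P|+64\mu^2.\tag{5}$$

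**Component 3: isolating heavy bins.** For any non-negative integrable $q$, call $I_j$ ($0\le j\le B+1$) *heavy* if $q(I_j)>4\mu$, and *light* otherwise. A heavy interval has $\sqrt{q(I_j)}-\sqrt{f(I_j)}\ge\frac12\sqrt{q(I_j)}$. So (1) gives
$$\sum_{I_j\text{ heavy}}q(I_j)\le4h^2(f,q).\tag{6}$$

Take $q$ as in the theorem, and let $R=h^2(f,q)+t\mu$. *Mark* each bin that is heavy or contains a breakpoint of $q$. By (6), at most $R/\mu-1$ bins are marked. Starting at the root, split every non-leaf node that contains a marked bin. The resulting tree partition $\mathcal P$ has at most $(R/\mu)\log n$ cells, so
$$\lambda|\mathcal P|\le96\,\mu R\,\frac{d\log n}m.$$

Set $v_j=p_j$ on marked bins and $v_j=q(I_j)$ on the others. Each marked bin is a cell by itself, and $q$ is a single polynomial on every other cell. Thus $v\in V_{\mathcal P}$. Unmarked bins have $\sqrt{v_j}+\sqrt{p_j}\le3\sqrt\mu$, so $\|v-p\|^2\le9\mu\,h^2(f,q)$ by (1).

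Clipping at zero only moves $\hat v$ closer to $p$. Using (2), the bound $p_j\ge\mu/4$, and (5), we conclude that
$$h^2(\bar f,\tilde f)\le\frac4\mu\|\hat v-p\|^2\lesssim\Big(1+\frac{d\log n}m\Big)R.$$
Finally, normalizing moves $\sqrt{\tilde f}$ by $\big|\|\sqrt{\tilde f}\|_2-1\big|\le h(f,\tilde f)$. Therefore
$$h(f,\hat f_n)\le2h(f,\tilde f)\le2h(f,\bar f)+2h(\bar f,\tilde f).$$
This also holds when $\tilde f=0$, since then $h(f,\tilde f)=1$. ∎

### 3.2 Bounding the binning error

We use the classical monotonicity of hazard rates (see Bagnoli and Bergstrom, 2005). Let $g$ be an integrable log-concave function, and put $G(x)=\int_{-\infty}^xg$ and $\bar G(x)=\int_x^\infty g$. For $x<x'$ and $r\ge0$, log-concavity gives $g(x')g(x+r)\ge g(x)g(x'+r)$. Integrating over $r$, and then reflecting, we obtain
$$g(x')\bar G(x)\ge g(x)\bar G(x'),\qquad g(x)G(x')\ge g(x')G(x)\qquad(x<x').\tag{7}$$

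**Lemma 9.** *Suppose each of $I_0,\dots,I_{B+1}$ has $f$-mass at most $\mu$. Then $h^2(f,\bar f)\lesssim h^2(f,g)+k\mu$ for every $g\in\mathcal{LC}_k$.*

*Proof.* Write $g=\sum_ig_i$, absorbing the mixing weights into the components. Classify the intervals as heavy or light for $g$. Let $\sigma$ be the histogram equal to $\sum_i\inf_Ig_i$ on each light bin $I$, and zero elsewhere. By (1), $h(\sigma,\bar f)\le h(\sigma,f)$, so
$$h(f,\bar f)\le2h(f,\sigma)\le2h(f,g)+2h(g,\sigma).$$
By (6), the $g$-mass outside the light bins is at most $4h^2(f,g)+8\mu$. Applying (1) on the light bins gives
$$h^2(f,\bar f)\lesssim h^2(f,g)+\mu+\sum_ie_i,\qquad e_i=\sum_{\text{light bins }I}\int_I\Big(\sqrt{g_i}-\inf_I\sqrt{g_i}\Big)^2.\tag{8}$$
So far we have used only that the $g_i$ are non-negative.

Let $u(x)$ be the smaller of the $g_i$-masses to the left and right of $x$. A light bin $I$ has $g_i(I)\le4\mu$. For $x\in I$ with $u(x)>0$, (7) therefore gives $\inf_Ig_i\ge g_i(x)\,(1-4\mu/u(x))$. Since $\sqrt{1-a}\ge1-a$ on $[0,1]$,
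$$e_i\le\int g_i(x)\min\{1,4\mu/u(x)\}^2\,dx\le2\int_0^\infty\min\{1,4\mu/u\}^2\,du=16\mu.\qquad∎$$

### 3.3 Applications

*Proof of Theorem 2.* Let $b=\lceil\ln n\rceil$, and run the algorithm with $d=8b$ and $m=\lceil6L+d\log n\rceil$. It takes time $O(n\log n)$.

Let $T$ be the Taylor polynomial of $e^{-u}$ at zero of degree $4b$. This degree is even, so for $0\le u\le b$,
$$0\le T(u)-e^{-u}\le\frac{b^{4b+1}}{(4b+1)!}\le(e/4)^{4b}\le e^{-3b/2}.$$
Hence $(2\pi)^{-1/2}T(x^2/2)\mathbf 1\{x^2\le2b\}$ is non-negative. Its $L^1$ distance from the standard Gaussian is $\lesssim\sqrt b\,e^{-3b/2}+e^{-b}\lesssim1/n$.

Shift, scale and mix copies of this function. By (2), every $g\in\mathcal G_k$ then has a non-negative $(2k+1)$-piece degree-$d$ approximation $q$ with $h^2(g,q)\lesssim1/n$. Theorem 7 and Lemma 9 give $h^2(f,\hat f_n)\lesssim h^2(f,g)+k\mu$. Since $\mu\lesssim(\log^2n+\log(2/\delta))/n$, the theorem follows. ∎

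For log-concave mixtures we approximate by tangent lines.

**Lemma 10.** *For every log-concave density $g$ and integer $r\ge1$, there is a non-negative $O(r)$-piece linear function $q$ with $h^2(g,q)\lesssim r^{-4}$.*

*Proof.* For each $a\in\{\frac14,\frac18,\dots\}$ with $a\ge r^{-5}$, consider the interval $J=\{a\le G\le2a\}$, and let $\ell$ be its length. Both $G$ and $\bar G$ vary by a factor of at most 2 on $J$. By (7), so does $g$. As $g(J)=a$, we have $g\le2a/\ell$ on $J$.

Let $\psi$ be the right derivative of $\ln g$, which is non-increasing. By (7), $g/\bar G$ is non-decreasing and $g/G$ is non-increasing. Hence $-g/\bar G\le\psi\le g/G$, and $|\psi|\le2/\ell$ on $J$.

Let $s=\lceil2ra^{1/5}\rceil\ge2$. Cut $J$ into at most $2s$ intervals of length at most $\ell/s$, on each of which $\psi$ varies by at most $4/(\ell s)$. In each interval choose a point $x_0$ and set
$$q(x)=g(x_0)\big(1+\psi(x_0)(x-x_0)\big)\ge0.$$
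On that interval, $\Delta=\ln g(x)-\ln g(x_0)$ satisfies $|\Delta|\le2/s\le1$ and $|\Delta-\psi(x_0)(x-x_0)|\le4/s^2$. Since $|e^\Delta-1-\Delta|\le\Delta^2$, we get
$$|g(x)-q(x)|\le8g(x_0)/s^2\le16g(x)/s^2.$$
By (2), $J$ contributes $\lesssim as^{-4}\le a^{1/5}r^{-4}$ to $h^2(g,q)$. It uses $O(ra^{1/5})$ pieces.

Both bounds sum geometrically over $a$. Treat the right of the median symmetrically, and set $q=0$ on what remains, which has mass $O(r^{-5})$. ∎

*Proof of Theorem 3.* Run the algorithm with $d=1$ and $m=\lceil6L\rceil$. It takes time $O(n\log n)$, and $\mu\lesssim L/n$. We may assume $k\mu\le1$, since otherwise the bound is trivial.

Given $g\in\mathcal{LC}_k$, apply Lemma 10 to each component with $r=\lceil(k\mu)^{-1/5}\rceil$, and mix the results. By (1), this gives a non-negative $O(kr)$-piece linear function $q$ with $h^2(g,q)\lesssim r^{-4}$. Theorem 7 and Lemma 9 yield
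$$h^2(f,\hat f_n)\lesssim h^2(f,g)+r^{-4}+kr\mu\lesssim h^2(f,g)+(kL/n)^{4/5}.\qquad∎$$

The method also handles general piecewise polynomials, as we show in Appendix C.

**Corollary 11.** *With $m=\lceil6L\rceil$, the algorithm runs in time $O(n\log n+nd^2)$. With probability at least $1-\delta$, for every $t$ and every $t$-piece degree-$d$ density $g$,*
$$\mathrm H^2(f,\hat f_n)\lesssim d\,\mathrm H^2(f,g)+\frac{dt\log(n)\,(\log n+\log(2/\delta))}n.$$

## Appendix A. Discussion

Theorems 2, 3 and 4 recover the corresponding theorems of Compton and Li in full. Corollary 11 matches or improves the error and running time of the intermediate corollary in their Section 3, but it does not reproduce the form of the output. They return a $4t$-piece polynomial, while we return a histogram with $O(n/m)$ bins. Their algorithm therefore remains useful when a short description of the estimate is required.

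## Appendix B. Sharpening the misspecification term

Compton and Li remove the factor $\log(2/\mathrm H^2(f,g))$ from Theorem 4 by using several thresholds at once. We give a direct proof, using the dyadic thresholds of Pensia, Jog and Loh.

Let $K=\lceil\frac12\log n\rceil$. Consider all partitions $(A_j)$ obtained by cutting the ratio of two members of $\mathcal F$ at $2K$ thresholds. Let $\rho_*^2(p,q)$ be the supremum of $\sum_j(\sqrt{p(A_j)}-\sqrt{q(A_j)})^2$ over these partitions, and define $\hat f_n$ with $\rho_*$ in place of $\rho$. Again $\rho_*$ is a pseudometric with $\rho_*\le h$.

Each cell is a difference of two sets from $\mathcal H\cup\{\emptyset\}$, so Fact 5 applies to the cells with $\ln S\lesssim D\log n$. It gives $\rho_*^2(f,f_n)\le(2K+1)\varepsilon^2$.

For $p,q\in\mathcal F$, cut $p/q$ at the values $(1-2^{-i})^{\pm2}$ for $1\le i\le K$. The middle cell contributes at most $2\cdot4^{-K}\le2/n$ to $h^2(p,q)$. On any other cell $A$, after exchanging $p$ and $q$ if necessary, there is an $s$ with $s\le1-\sqrt{q/p}\le2s$. Hence
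$$\int_A(\sqrt p-\sqrt q)^2\le4s^2p(A)\le4\Big(\sqrt{p(A)}-\sqrt{q(A)}\Big)^2.$$
Thus $h^2\le4\rho_*^2+2/n$ on $\mathcal F$. For $g\in\mathcal F$, minimality gives $\rho_*(g,\hat f_n)\le2h(f,g)+2\rho_*(f,f_n)+n^{-1/2}$. So with probability at least $1-\delta$,
$$\mathrm H^2(f,\hat f_n)\lesssim\inf_{g\in\mathcal F}\mathrm H^2(f,g)+\frac{(D\log n+\log(2/\delta))\log n}n.\qquad∎$$

## Appendix C. Proof of Corollary 11

We may assume $d\le n$, since otherwise the error bound is trivial. Write $g=\sum_ig_i$ as the sum of its nonzero pieces. By Theorem 7 with $q=g$, and by (8), it suffices to show that $e_i\lesssim d\mu\log n$.

The piece $g_i$ is a polynomial of mass at most 1 on an interval $J$ of finite length $\ell$. Light bins containing an endpoint of $J$ contribute at most $8\mu$ to $e_i$. Expanding $g_i$ in the Legendre polynomials of $J$, which are bounded by 1, gives
$$g_i\le\sum_{j=0}^d\frac{2j+1}\ell=\frac{(d+1)^2}\ell.$$

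For a bin $I\subseteq J$, let $\Delta_I$ be the oscillation of $\ln\max\{g_i,\mu/\ell\}$ on $I$. This function has at most $d$ monotone stretches on $J$, so
$$\sum_I\Delta_I\le d\ln\frac{(d+1)^2}\mu\lesssim d\log n.$$
For $x\in I$ we have $\inf_Ig_i\ge g_i(x)e^{-\Delta_I}-\mu/\ell$. By (2), the integrand in $e_i$ is therefore at most $g_i(x)\Delta_I+\mu/\ell$. Light bins have $g_i(I)\le4\mu$, so
$$e_i\le9\mu+4\mu\sum_I\Delta_I\lesssim d\mu\log n.\qquad∎$$
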